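\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,latexsym,times}

\begin{document}

\title{Defense-proof cascade attacks on negatively curved networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A communication network works only as long as its nodes can carry the traffic sent through them. Simulations indicate that disabling a heavily loaded node can start a cascade of overloads, and spare capacity and controlled shutdowns have been proposed as remedies. We prove that in negatively curved (Gromov-hyperbolic) networks of bounded degree these remedies are not enough. At {\it every} tolerance, removing a number of nodes {\it independent of the network size} destroys all but an arbitrarily small fraction of the traffic and of the largest component, whatever rerouting or load shedding follows. The number needed is at most polynomial in the tolerance, and the order of the exponent is optimal at fixed hyperbolicity. On a family of hyperbolic lattices we also solve the cascade started by a {\it single} node, and find a threshold at which it jumps from no failures to the failure of every node.
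\end{abstract}

\maketitle

Networks that carry traffic can fail in two ways. The removal of nodes can cut them into pieces, as described by percolation theory \cite{static}. They can also stay connected and yet be unable to carry the traffic diverted from the removed nodes. Motter and Lai \cite{ML} introduced the standard model of the second mechanism. They concluded from simulations that, when loads are heterogeneous, the loss of one highly loaded node can disconnect a substantial part of the network. Later work estimated the critical tolerance of scale-free networks \cite{critical} and found a first-order transition in random networks that lose a finite fraction of their nodes \cite{massive}. Small localized attacks were seen to destroy spatial networks \cite{spatial,CB}, with a critical attack size that in random geometric graphs grows about exponentially with the tolerance \cite{CB}. Cascades can be reduced by switching off selected nodes \cite{defense} or by allocating capacity differently \cite{allocation}. These studies rest on simulation or approximate analysis. We know of no published proof that a bounded attack brings down a general class of networks in this model. One difficulty is that the dynamics is not monotone, since a failure may relieve other nodes as well as overload them.

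A separate line of work traces heterogeneous loads to geometry. Many communication networks are negatively curved on large scales \cite{NS}, and such curvature bends shortest paths toward a small core \cite{core}. Chepoi, Dragan, and Vax\`es \cite{CDV} proved that in every hyperbolic network one ball, of radius set by the curvature, intercepts half of the traffic. This does not decide what happens when the core is lost, because the network usually stays connected and the traffic can go around the hole. Here we show that the detours lack the necessary capacity, however they are chosen.

Consider a connected network with $N$ nodes and $P=N(N-1)/2$ pairs. Each pair exchanges one unit of traffic, divided equally among its shortest paths. The load $L_v$ is the traffic on the paths that contain $v$, end nodes included \cite{load}. As in Ref.~\cite{ML}, the capacity is
\begin{equation}
C_v=(1+\alpha)L_v ,
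\label{capacity}
\end{equation}
with tolerance $\alpha\geq0$. An attack removes a set $F$ of $k$ nodes. Loads are then recomputed for the pairs that remain connected, all nodes above capacity fail, and this is repeated until none fails. The final size of the largest component is $GN$.

To cover all defenses at once, we call a {\it response} any assignment of flows to paths avoiding $F$ that delivers at most one unit to each pair and sends at most $C_v$ through each node $v$. The paths need not be shortest, and any traffic may be dropped. Let $TP$ be the largest traffic that a response can deliver. The final state of a cascade is a response, whatever the order of failures and whichever nodes are switched off on purpose \cite{defense}. It serves all pairs of its largest component, so
\begin{equation}
G\leq\sqrt{T}+1/N .
\label{GT}
\end{equation}

Curvature is measured with the distance $d$ of the intact network and the product
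$(s|t)_x=[d(x,s)+d(x,t)-d(s,t)]/2$.
In a tree this is the distance from $x$ to the path joining $s$ and $t$. A network is {\it $\delta$-hyperbolic} \cite{Gromov} if all nodes $s,t,u,x$ satisfy
\begin{equation}
(s|u)_x\geq\min\{(s|t)_x,(t|u)_x\}-\delta .
\label{hyp}
\end{equation}
We take $\delta\geq1$ and let $\Delta\geq2$ bound the degrees.

We establish three statements.

(I) {\it In every such network, for every $\alpha\geq0$ and $0<\epsilon\leq1$, there is an attack on}
\begin{equation}
k\leq\frac{5\Delta^2}{\epsilon}
\left[\frac{1200\,\delta(1+\alpha)}{\epsilon^2}\right]^{4\delta\log_2\Delta}
\label{main}
\end{equation}
{\it nodes that gives $T\leq\epsilon$, and hence $G\leq\sqrt\epsilon+1/N$.}

(II) {\it For every integer $D\geq2$ and $1+\alpha\geq2^{D+4}$, there are arbitrarily large networks with $\delta=3$ and $\Delta=4^D+3^D$ in which $T\leq1/2$ requires}
\begin{equation}
k\geq\frac15\left[\frac{1+\alpha}{2^{D+4}}\right]^{D-1}.
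\label{lower}
\end{equation}

(III) {\it On the hyperbolic lattices defined below, with dimension $D\geq1$, branching $b\geq b_0(D)$, and any depth, there is a threshold}
\begin{equation}
\alpha_c=\frac{D\,b}{4(D+1)}+O(1)
\label{ac}
\end{equation}
{\it for the removal of the root alone. No other node fails if $\alpha\geq\alpha_c$, and every node fails if $3^D\leq\alpha<\alpha_c$. For all $\alpha\geq0$, this attack gives $T=O([(1+\alpha)/b]^{D/(D+1)})$.}

The bound (\ref{main}) does not contain $N$. It turns the partial damage observed in Ref.~\cite{ML} at particular tolerances into almost complete collapse at any tolerance and against any response. It uses more than one node, and (II) shows that this cannot be avoided. Together, (I) and (II) give the worst-case attack size as $\alpha^{\Theta(\ln\Delta)}$ for large $\alpha$ and $\Delta$, at fixed $\delta\geq3$ and $\epsilon\leq1/2$.

We begin with (I). Rather than follow the cascade, we assign weights to the nodes so that every path between a typical pair is heavy, while the weighted capacity left by the attack is small. This is the duality principle of multicommodity flows \cite{duality}. The exponential weights we use are those by which hyperbolic spaces are uniformized \cite{BHK}.

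The first step locates the targets. We claim that for every integer $m\geq1$ there is a set $K$ of at most $m$ nodes such that all but $2P/m$ pairs satisfy
\begin{equation}
(s|t)_x\leq3\delta+\tfrac12\quad\mbox{for some }x\in K .
\label{good}
\end{equation}
This is a relative of the core and multicore theorems of Ref.~\cite{CDV}.

Fix a node $o$ and write $|x|=d(o,x)$ and $(s|t)=(s|t)_o$. The {\it cone} of $x$ consists of the nodes $t$ with $(x|t)\geq|x|-\delta$. Start with all nodes unmarked, and examine the nodes in order of decreasing $|x|$. If the cone of $x$ holds more than $N/m$ unmarked nodes, put $x$ in $K$ and mark them. The node $o$ comes last and its cone is the whole network. Put it in $K$ in any case, and let it mark all remaining nodes. Fewer than $m$ other nodes are chosen, so $K$ has at most $m$ elements.

Take a pair $s,t$, with $s$ marked no later than $t$, and let $x$ be the node that marks $s$. Suppose first that $(s|t)\geq|x|+1$. Since $|s|\geq(s|t)$, a fixed shortest path from $o$ to $s$ contains a node $y$ with $|y|=|x|+1$. We have $(y|s)=|y|$, and Eq.~(\ref{hyp}) gives $(y|t)\geq|y|-\delta$. Thus $s$ and $t$ were both unmarked nodes of the cone of $y$ when $y$ was examined. As $s$ stayed unmarked, $y$ was not chosen, so there were at most $N/m$ such nodes. Because $y$ is determined by $s$, each $s$ has at most $(N-1)/m$ partners of this kind. This accounts for at most $2P/m$ pairs.

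Every other pair has $(s|t)\leq|x|+\frac12$, since products are multiples of $\frac12$. Combining this with $(x|s)\geq|x|-\delta$ and Eq.~(\ref{hyp}), we get
\[
(x|t)\geq\min\{|x|-\delta,(s|t)\}-\delta\geq(s|t)-2\delta-\tfrac12 .
\]
The identity $(s|t)_x=[\,|x|-(x|s)]+[(s|t)-(x|t)]$ now yields Eq.~(\ref{good}).

The second step shows that such pairs have no cheap detour. Let $\lambda=2^{-1/(2\delta)}$, and give node $v$ the weight
\[
w_v=\lambda^{d(K,v)},
\]
where $d(K,v)$ is the distance to the nearest node of $K$. For a fixed $x$, put $q(s,t)=\lambda^{(s|t)_x}$. Equation (\ref{hyp}) becomes $q(s,u)\leq\sqrt2\max\{q(s,t),q(t,u)\}$. Any path $v_0,\dots,v_p$ with $p\geq1$ then obeys the chain inequality \cite{Frink}
\begin{equation}
q(v_0,v_p)\leq2S,\qquad S=\sum_{i=1}^p q(v_{i-1},v_i).
\label{chain}
\end{equation}
To see this, use induction on $p$ and split the path at the first link where the partial sum exceeds $S/2$. The portions before and after this link have sums at most $S/2$. Hence $q\leq S$ between the ends of each nonempty portion, and also across the link. Joining at most three pieces costs a factor of at most $(\sqrt2)^2$, which proves Eq.~(\ref{chain}).

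For a link we have $(v_{i-1}|v_i)_x\geq d(x,v_i)-1$, so $q(v_{i-1},v_i)\leq w_{v_i}/\lambda$ when $x\in K$. Therefore {\it every} path joining a pair that satisfies Eq.~(\ref{good}) has weight
\begin{equation}
\sum_i w_{v_i}\geq\tfrac12\lambda^{3\delta+3/2}\geq2^{-13/4}>\tfrac1{10}.
\label{heavy}
\end{equation}
In any response, the sum over paths of flow times weight equals the sum over nodes of $w_v$ times the flow through $v$. Allowing the exceptional pairs to be fully served, we obtain
\begin{equation}
T\leq\frac2m+\frac{10}{P}\sum_{v\notin F}w_vC_v .
\label{dual}
\end{equation}
This inequality holds for any attack, any capacities, and any degrees.

The last step bounds the remaining capacity. Let $F$ consist of the nodes within distance $R$ of $K$, where $R\geq3\delta+2$ is an integer. A shortest path has at most $2r+1$ nodes within distance $r$ of a given node, and so at most $m(2r+1)$ within distance $r$ of $K$. Since $\lambda^a=(1-\lambda)\sum_{r\geq a}\lambda^r$, the weight of its nodes outside $F$ is at most
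\begin{align*}
&m(1-\lambda)\sum_{r>R}(2r+1)\lambda^r\\
&\qquad=m\lambda^{R+1}\Big(2R+3+\frac{2\lambda}{1-\lambda}\Big)\leq4mR\lambda^R ,
\end{align*}
where we used $\lambda/(1-\lambda)\leq2\delta/\ln2<3\delta$. Summing over the original traffic gives $\sum_{v\notin F}w_vL_v\leq4mR\lambda^RP$. With Eqs.~(\ref{capacity}) and (\ref{dual}),
\begin{equation}
T\leq\frac2m+40(1+\alpha)\,mR\,2^{-R/(2\delta)} .
\label{decay}
\end{equation}
Now choose $m=\lceil4/\epsilon\rceil\leq5/\epsilon$ and
\[
R=\big\lceil4\delta\log_2[1200\,\delta(1+\alpha)/\epsilon^2]\big\rceil .
\]
Because $R\,2^{-R/(4\delta)}<3\delta$, each term of Eq.~(\ref{decay}) is at most $\epsilon/2$. The attack has at most $m\Delta^{R+1}$ nodes, which proves (I).

The result is not sensitive to the details of the model. If end nodes are left out of the load, charge each link of a path to an interior endpoint. Each interior node is charged at most twice, so $1/10$ becomes $1/20$ in Eq.~(\ref{heavy}). Adjacent pairs obeying Eq.~(\ref{good}) lie inside $F$. Thus Eq.~(\ref{decay}) holds with $80$ in place of $40$.

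The attacker can also ignore the geometry and simply remove the $k$ nodes of highest load, as in Ref.~\cite{ML}. If $\ell$ is the mean distance, the loads add up to $(\ell+1)P$, so each remaining node has $L_v\leq(\ell+1)P/k$. The survivors within distance $R$ of $K$ then add at most $10(1+\alpha)m\Delta^{R+1}(\ell+1)/k$ to Eq.~(\ref{decay}). Hence $T\leq2\epsilon$ for some $k=O(\ell)$, which is $O(\ln N)$ in a small-world network.

Even a free allocation of capacity helps little. If the budget $(1+\alpha)(\ell+1)P$ is distributed in any way, before or after the balls around $K$ are removed, Eq.~(\ref{dual}) gives $T\leq2/m+10(1+\alpha)(\ell+1)\lambda^R$. In a small-world network, a number of nodes polynomial in $\ln N$ therefore still suffices.

We turn to the lattices of (II) and (III), which are augmented trees \cite{Kaimanovich} and reduce to ringed trees \cite{ringed} for $D=1$. Fix an integer $b\geq4$ and a depth $h\geq1$. Level $r=0,\dots,h$ is a periodic $D$-dimensional grid of side $b^r$. Two of its nodes are linked if each coordinate differs by at most one. For $r\geq1$, node $z$ is also linked to its parent $\lfloor z/b\rfloor$ on level $r-1$. The root $o$ forms level $0$, node $s$ lies on level $|s|$, and no degree exceeds $b^D+3^D$.

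Let $H_r$ be the network formed by levels $r,\dots,h$, and let $N_r$ be its size. A node on level $i$ has $M_i=b^{-Di}N_i$ descendants, itself included, and $(1-b^{-D})N\leq N_i\leq N$. Constants in $O(\cdot)$ will depend only on $D$.

Write $\rho_j(s,t)$ for the grid distance between the ancestors of $s$ and $t$ on level $j$. In some coordinate, $\rho_{j-1}-1$ whole blocks of width $b$ separate these ancestors. Hence
\begin{equation}
\rho_j\geq\rho_{j-1},\qquad \rho_j\geq b(\rho_{j-1}-1)+1 .
\label{rho}
\end{equation}
A path from $s$ to $t$ whose top level (the one nearest the root) is $j$ has at least $|s|+|t|-2j$ vertical steps. Projection onto level $j$ shows that it has at least $\rho_j$ horizontal steps. Going up, across, and down attains both bounds. A shortest path in $H_r$ with top level $j$ therefore has three properties.

(a) It ascends to level $j$ and then descends, and its $\rho_j$ horizontal steps each move the ancestor on level $j$.

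(b) If $j>r$, then $\rho_{j-1}\leq1$ and $\rho_j\leq3$. Indeed, crossing one level higher cannot be shorter, so $\rho_j\leq\rho_{j-1}+2$. By Eq.~(\ref{rho}) and $b\geq4$, this is impossible for $\rho_{j-1}\geq2$.

(c) Below level $j$, it makes at most one horizontal step in the ascent and at most one in the descent. To see this, take a coordinate in which the two ancestors are $\rho_j$ apart. Every horizontal step must advance this coordinate of the ancestor, always in the same direction. After one such step below level $j$, the path is on the entry face of a new block, and it stays on that face as it ascends. The block is at least $b$ wide, so a second step cannot cross the opposite face. The descent is symmetric.

These lattices have $\delta=3$. Let $J(s,t)$ be the deepest level with $\rho_J\leq1$. Crossing on level $J$ gives $d(s,t)\leq|s|+|t|-2J+1$. By (b), a shortest path has $j\leq J+1$, with $\rho_j\geq2$ in case of equality, so $d(s,t)\geq|s|+|t|-2J$. Thus $J-\frac12\leq(s|t)\leq J$. By Eq.~(\ref{rho}), $\rho_j\leq2$ implies $\rho_{j-1}\leq1$, so $J(s,u)\geq\min\{J(s,t),J(t,u)\}-1$. Equation (\ref{hyp}) therefore holds at $x=o$ with constant $3/2$. Validity at one base point implies validity at all base points with twice the constant \cite{Gromov}.

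Next we estimate the load $L_v^{(r)}$ of $v$ in $H_r$, where $L_v^{(0)}=L_v$. Let $v$ lie on level $i>r$, and consider a shortest path through $v$. If its top level is $j<i$, then by (c) one of its ends descends from $v$ or from a grid neighbor of $v$. If $j=i$, then by (b) both ends descend from nodes within grid distance $3$ of $v$. Hence
\begin{equation}
L_v^{(r)}\leq3^DM_iN+(7^DM_i)^2=[3^D+O(1/b)]M_iN .
\label{up}
\end{equation}
For $i=1$ and $r=0$, the factor $3^D$ can be replaced by $1$, because paths through the root have no horizontal steps.

For a lower bound on the initial load, let $s$ be $v$ or a descendant of one of the $(b-2)^D$ children of $v$ that lie on no face of their block. There are at least $(1-2/b)^DM_i$ such nodes. Let $t$ be any node that descends neither from $v$ nor from a grid neighbor of $v$. By (b), every shortest path from $s$ to $t$ has $j\leq i$. A horizontal step taken before reaching level $i$ would leave the ancestor $v$ unchanged, contrary to (a). All these paths thus contain $v$, and for $i\geq1$,
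\begin{equation}
L_v\geq(1-2/b)^D\,[1-(3/b)^D]\,M_iN .
\label{low}
\end{equation}

Finally, let $v$ lie on the top level $r\geq1$ of $H_r$. Shifting each level $i$ by $b^{i-r}$ times a fixed integer vector is a symmetry of $H_r$, so all nodes of level $r$ have the same load. By (a)--(c), each shortest path contains $\rho_r+O(1)$ of them. The largest of $D$ independent uniform variables on $[0,\frac12]$ has mean $D/[2(D+1)]$, so the mean of $\rho_r$ over pairs is $Db^r/[2(D+1)]+O(1)$. Dividing the total among the $b^{Dr}$ nodes gives
\begin{equation}
L_v^{(r)}=\frac{D\,b^r}{4(D+1)}\,M_rN\,[1+O(1/b)] .
\label{top}
\end{equation}

We can now follow the cascade exactly. Removing the root leaves $H_1$. By symmetry, the ratio $L_v^{(1)}/L_v$ is the same for all nodes of level $1$, and we define $1+\alpha_c$ to be this ratio. On that level $L_v=M_1N[1+O(1/b)]$, so Eq.~(\ref{top}) gives Eq.~(\ref{ac}). For large $b$ we have $\alpha_c>3^D$.

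Let $\alpha\geq3^D$. By Eqs.~(\ref{up}) and (\ref{low}), a node below the top level of any $H_r$ carries at most $3^D+O(1/b)$ times its initial load, so for large $b$ it does not fail. If $\alpha\geq\alpha_c$, level $1$ also holds and nothing fails. If $\alpha<\alpha_c$, exactly level $1$ fails, leaving $H_2$. For $r\geq2$, Eqs.~(\ref{up}) and (\ref{top}) show that the load on the top level of $H_r$ exceeds its initial value by a factor of order at least $b^2$. For large $b$ this is more than $1+\alpha_c$. The levels therefore fail one after another, and after $h$ steps no node is left.

For the bound on $T$ in (III), represent node $z$ of level $i$ by the closed cube of side $b^{-i}$ with corner $b^{-i}z$ in the unit torus, and give it weight $b^{-i}$. Linked nodes have intersecting cubes. The weight of a path is thus at least the distance, in the maximum norm, between the centers of its end cubes. Counting cubes of level $1$ shows that a fraction $O((y+1/b)^D)$ of the pairs have centers closer than $y$. By Eq.~(\ref{up}), the weighted capacity outside the root is $O((1+\alpha)N^2/b)$. The argument leading to Eq.~(\ref{dual}) gives
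\[
T=O\big((y+1/b)^D\big)+O\big((1+\alpha)/(by)\big).
\]
The choice $y=[(1+\alpha)/b]^{1/(D+1)}$ completes the proof of (III).

To prove (II) we construct a defense. Fix a level $j\geq1$. Route each pair of $H_j$ vertically up to level $j$, across it with equal flow on all shortest grid paths, and vertically down. Pairs with the same ancestor on level $j$ use their tree path. A node on level $i>j$ then carries at most $M_iN$. Each route has at most $b^j$ nodes on level $j$, and these nodes share the traffic equally by symmetry. Every node on a level $i\geq j$ therefore carries at most
\begin{equation}
b^jM_iN\leq b^{-(D-1)j}N^2 .
\label{route}
\end{equation}
For $b=4$, Eq.~(\ref{low}) gives $L_v\geq2^{-D-2}M_iN$. The routing thus respects all capacities if $4^j2^{D+2}\leq1+\alpha$. The largest such $j$ is at least $1$ and satisfies $4^j>(1+\alpha)/2^{D+4}$. After an attack on $k$ nodes, drop the flows that meet them. Since $N-N_j$ stays fixed as $h\to\infty$,
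\[
T\geq1-o(1)-[2+o(1)]\,k\,4^{-(D-1)j}.
\]
For large $h$, $T\leq1/2$ then requires Eq.~(\ref{lower}), which proves (II).

The same routing shows that the collapse is caused by overload. With $j=h$, Eq.~(\ref{route}) says that each removed node interrupts $O(N^{1+1/D})$ units of traffic among the nodes of the last level. For $D\geq2$, an attack must therefore remove at least of order $N^{1-1/D}$ nodes to fragment the lattice directly. Once capacities are taken into account, a bounded number suffices by (I), and a single node suffices in the range of (III).

These results give a precise form to the link between heterogeneity and fragility proposed in Ref.~\cite{ML}. In any network, dropping the traffic that used $F$ is a response, so $T\geq1-\sum_{v\in F}L_v/P$. A bounded attack can thus defeat every defense only if some nodes carry loads of order $N^2$. Negative curvature creates such nodes, and it also leaves too little capacity on the routes around them. Some restriction on degrees is necessary, since the complete network is hyperbolic and has no cascades. The bound (\ref{main}) is uninformative when $\delta$ or $\Delta$ grows quickly with $N$, as in random scale-free networks, and its constants are too large to give useful numbers for existing infrastructures. For a particular network, Eq.~(\ref{dual}) can be evaluated directly.

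The consequences for security follow from Eq.~(\ref{decay}). Spare capacity enters it as a linear factor, while the radius of the attack enters exponentially, so doubling every capacity is offset by enlarging that radius by $O(\delta)$ links. Better control during the cascade cannot overcome this limit, because the bound already allows the best possible response. In a large network with bounded hyperbolicity, bounded degrees, and capacities proportional to loads, protection against a bounded attack has to come from guarding the cores or from changing the geometry.

\end{document}
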